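# Maximal function characterizations of product Hardy spaces on spaces of homogeneous type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that product Hardy spaces on arbitrary spaces of homogeneous type are characterized by radial and non-tangential maximal functions, in any number of parameters. This holds for the classical spaces of Han, Li and Ward. It also holds for the spaces associated with operators that have a bounded $H^\infty$-calculus and rapidly decaying heat kernels, with no self-adjointness, kernel regularity or conservation property. The proof develops the cone decomposition of Song and Yan into a weighted inequality that can be iterated over the variables.

## 1. Introduction

Let $(X_i,d_i,\mu_i)$, $1\le i\le m$, be spaces of homogeneous type with Borel regular measures and upper dimensions $\omega_i$. Put $X=X_1\times\dots\times X_m$, and write $|E|$ for the measure of $E$.

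Hardy spaces on $X$ are defined by square functions, both in the classical theory [HLW, HLPW, HYZ] and in the theory adapted to operators [CDLWY, DHL]. Atomic decompositions are known. A maximal function characterization has been missing; this gap is noted, for instance, in [HLLW]. The main difficulty is to bound the square function by the maximal function in $L^p$, $p\le1$.

### Previous results

The Euclidean product theorem is due to Gundy–Stein [GS] and Merryfield [Me]. It has been extended to particular settings, including Bessel operators [DLWY], products of stratified groups [CFLY] and Shilov boundaries [Li]. Recently Li, Li, Song and Yan [LLSY] proved a Fefferman–Stein distribution inequality for Schrödinger operators on products of two stratified groups. These arguments use a gradient and integration by parts.

For $m=1$, Song and Yan [SY] treated all non-negative self-adjoint operators with Gaussian upper bounds, using finite propagation speed. Without self-adjointness, Duong, Li, Song and Yan [DLSY] obtained the radial characterization of $H^1_L(\mathbb R^n)$, assuming in addition Gaussian bounds for the gradient of the heat kernel.

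### New results

Assume that for each $i$:

* **(L1)** $L_i$ is an injective sectorial operator of angle $<\pi/2$ on $L^2(X_i)$, with a bounded $H^\infty$-calculus.
* **(L2)** For some $\beta_i>0$ and every $K$, the kernel of $e^{-tL_i}$ is bounded in modulus by $C_K|B(x,t^{1/\beta_i})|^{-1}(1+d_i(x,y)/t^{1/\beta_i})^{-K}$.

Condition (L2) includes Gaussian, sub-Gaussian and higher-order bounds. It implies injectivity when $|X_i|=\infty$.

For $t\in(0,\infty)^m$ put $(tL)^ae^{-tL}=\bigotimes_i(t_iL_i)^ae^{-t_iL_i}$, $B_t(x)=\prod_iB(x_i,t_i^{1/\beta_i})$ and $dt/t=\prod_i dt_i/t_i$. Let $\langle h\rangle_E$ denote the average of $h$ over $E$. Define
$$
f^+(x)=\sup_t|e^{-tL}f(x)|,\qquad f^*(x)=\sup_t\sup_{B_t(x)}|e^{-tL}f|,\qquad Sf(x)^2=\int\big\langle|tLe^{-tL}f|^2\big\rangle_{B_t(x)}\frac{dt}t .
$$
A weight on $X$ is in $A_q$ if it is a Muckenhoupt $A_q$ weight in each variable, uniformly in the others. Put $A_\infty=\bigcup_{q>1}A_q$.

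**Theorem A.** *Assume (L1) and (L2). For every $m\ge1$, $0<p<\infty$, $w\in A_\infty$ and $f\in L^2(X)$,*
$$\|Sf\|_{L^p(w)}\approx\|f^*\|_{L^p(w)}\approx\|f^+\|_{L^p(w)}.$$

For the classical spaces, assume $|X_i|=\infty$. Let $\delta_i$ and $\eta_i$ be the scale parameter and Hölder exponent of the Auscher–Hytönen wavelets on $X_i$ [AH]. Let $\psi^k_\alpha$, $k\in\mathbb Z^m$, be the tensor product wavelets, with associated rectangles $R^k_\alpha$. The Han–Li–Ward quasi-norm is $\|S_Wf\|_p$, where
$$(S_Wf)^2=\sum_{k,\alpha}|\langle f,\psi^k_\alpha\rangle|^2\,|R^k_\alpha|^{-1}1_{R^k_\alpha}.$$

On one factor, call a family of operators $(T_k)_{k\in\mathbb Z}$ *localized* if, for every $K$,
$$|T_k(x,y)|\le C_K|B(x,\delta^k)|^{-1}(1+d(x,y)/\delta^k)^{-K}.\tag{1}$$
A localized family is an *approximation of the identity* if $\int T_k(x,y)\,d\mu(x)=1$ and, for $d(y,y')\le\delta^k$, the difference $|T_k(x,y)-T_k(x,y')|$ is at most $(d(y,y')/\delta^k)^\eta$ times the right side of (1).

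**Theorem B.** *Let $T_k=\bigotimes_iT^i_{k_i}$ be a tensor product of approximations of the identity, and let $\max_i\omega_i/(\omega_i+\eta_i)<p<\infty$. For $f\in L^2(X)$,*
$$\|S_Wf\|_p\approx\Big\|\sup_k|T_kf|\Big\|_p\approx\Big\|\sup_k\ \sup_{y:\,d_i(\cdot_i,y_i)<\delta_i^{k_i}\ \forall i}|T_kf(y)|\Big\|_p .$$
*For the wavelet projections, this holds in $L^p(w)$ for all $0<p<\infty$ and $w\in A_\infty$.*

The Hardy spaces obtained by completion in these quasi-norms therefore coincide. To my knowledge, Theorem B is new for $m\ge2$. Theorem A is new for $m\ge 2$ even for self-adjoint operators with Gaussian bounds, and it is new for $m=1$ without self-adjointness.

The next corollary extends the endpoint bound for the area function in [LLSY]. We do not claim their sharp distribution inequality in this generality.

**Corollary C.** *Under (L1) and (L2), for $f\in L^2(X)$ and $\lambda>0$,*
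$$|\{Sf>\lambda\}|\lesssim\int\frac{|f|}\lambda\log^{m-1}\Big(e+\frac{|f|}\lambda\Big).$$

### Method

The key idea of [SY], which develops one of Calderón [Ca], is to restrict a reproducing formula to a region built from cones. The formula telescopes inside the region. Only boundary terms survive, and the maximal function controls them. Lemma 3 is a version of this for arbitrary cutoffs.

Stopping-time regions for a weight $e^{2b}$ depend irregularly on the other variables, which prevents iteration. We therefore use the idea a second time, with regions defined by a conical square function of $b$. The resulting boundary term is *convex* in $b$ (Proposition 5). Convexity allows an induction on the number of variables (Theorem 6).

## 2. Preliminaries

By [MS], a power of $d_i$ is comparable to a metric. Passing to this metric preserves the hypotheses and the ratio $\omega_i/(\omega_i+\eta_i)$. It changes only the apertures of cones, and our proofs allow any fixed aperture. So we assume that each $d_i$ is a metric.

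Suprema and infima are essential. We write $M$ for the uncentred maximal operator, $M_i$ for its action in the $i$th variable, and $\mathcal M=M_1\cdots M_m$. BMO functions are real, and $b_E=\langle b\rangle_E$.

### Cubes

On one factor, take Christ's dyadic cubes $\mathcal D=\bigsqcup_k\mathcal D_k$ [Ch]. A cube $Q\in\mathcal D_k$ has size $\ell_Q=\delta^k$ and a centre $z_Q$, with $B(z_Q,c\ell_Q)\subset Q\subset B(z_Q,C\ell_Q)$. For some $\epsilon>0$,
$$|\{x\in Q:d(x,Q^c)\le s\ell_Q\}|\lesssim s^\epsilon|Q|.\tag{2}$$
Any $\delta\in(0,1)$ can be arranged by repeating or skipping generations. Cubes are labelled by their generation, and $Q\subset T$ means that $Q$ is $T$ or a descendant of $T$. The $j$th ancestor of $Q$ is $Q^{(j)}$.

Put $\nu=\omega+1$ and
$$\Lambda=\Lambda(Q,Q')=\frac{\ell_Q+\ell_{Q'}+d(z_Q,z_{Q'})}{\min(\ell_Q,\ell_{Q'})}\ge2 .$$
Then $\Lambda(Q,Q'')\le\Lambda(Q,Q')\Lambda(Q',Q'')$. Doubling gives
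$$\sum_{Q'}\Lambda^{-\nu}\lesssim1,\quad|Q'|\lesssim\Lambda^\nu|Q|,\quad\langle|h|\rangle_{Q'}\lesssim\Lambda^\nu\inf_QMh,\quad|b_Q-b_{Q'}|\lesssim\|b\|_{BMO}\log\Lambda.\tag{3}$$

On $X$, $\mathcal D_k$ with $k\in\mathbb Z^m$ denotes the product rectangles, and $\Lambda$ is the product of the $m$ one-variable quantities. The first three estimates in (3) remain true, with $\mathcal M$ in place of $M$.

A sequence $\tau\ge0$ on the cubes of one factor is *Carleson* if $\sum_{Q\subset S}\tau(Q)|Q|\lesssim|S|$ for every cube $S$. Such a sequence is bounded.

**Lemma 1.**

(a) *If $\tau$ is Carleson, $a\ge0$ and $a^*=\sup_Qa(Q)1_Q$, then*
$$\sum_Q\tau(Q)a(Q)|Q|\lesssim\|a^*\|_1,\qquad\Big\|\sum_Q\tau(Q)a(Q)1_Q\Big\|_2\lesssim\|a^*\|_2 .$$

(b) *For every cube $T$,*
$$\sum_{Q\subset T,\ Q'\not\subset T}\Lambda(Q,Q')^{-3\nu}(|Q|+|Q'|)\lesssim|T|.$$

(c) *If $c$ is Carleson, then so is*
$$\tilde c(Q)=\sum_{j\ge0}\delta^j\sum_T\Lambda(Q^{(j)},T)^{-3\nu}c(T).$$

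*Proof.* (a) For the first estimate, sum over the maximal cubes with $a(Q)>\lambda$ and integrate in $\lambda$. The second follows by duality, applying the first to $a(Q)\langle|h|\rangle_Q$.

(b) By (3), the sum is at most $C\sum_{Q\subset T}|Q|\sup_{Q'\not\subset T}\Lambda^{-1}$. Let $Q$ lie $j$ generations below $T$. Either $Q$ is contained in the layer $\{d(\cdot,T^c)\le\delta^{j/2}\ell_T\}$, or $\Lambda(Q,Q')\gtrsim\delta^{-j/2}$ for all $Q'\not\subset T$. By (2), this generation contributes at most $C(\delta^{\epsilon j/2}+\delta^{j/2})|T|$. Sum over $j$.

(c) The sequence $c'(Q)=\sum_T\Lambda(Q,T)^{-3\nu}c(T)$ is Carleson. Indeed, when summing over $Q\subset S$, use (3) for the terms $T\subset S$, and use (b) and the boundedness of $c$ for the others. The Carleson constant of $Q\mapsto c'(Q^{(j)})$ is then $O(1+j)$, which is summable against $\delta^j$. ∎

### Weights

Let $\|b\|_{bmo}$ be the essential supremum of the BMO norms of the one-variable slices of $b$. We use the following standard properties of $w\in A_q$:

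* each $M_i$ is bounded on $L^q(w)$;
* the slices of $w$ are uniformly doubling and satisfy a reverse Hölder inequality;
* $\log w\in bmo$, and $\langle w\rangle_R\approx\exp\langle\log w\rangle_R$ for rectangles $R$.

For nonzero $0\le h\in L^q(w)$, Rubio de Francia's series $W=\sum_{j\ge0}C^{-j}(M_1+\dots+M_m)^jh$, with $C$ large, satisfies $M_iW\le CW$. Hence $W>0$ and
$$h\le W,\qquad\|W\|_{L^q(w)}\le2\|h\|_{L^q(w)},\qquad\langle W\rangle_R\lesssim\inf_RW,\qquad\|\log W\|_{bmo}\lesssim1,\tag{4}$$
with constants independent of $h$. We call $W$ the *majorant* of $h$.

The next lemma is $A_\infty$ extrapolation [CMP]. We include the proof in our setting.

**Lemma 2.** *Let $F,G\ge0$. Suppose $\int F^2v\lesssim\int G^2v$ for all $v\in A_\infty$, with constants controlled by the Muckenhoupt index and constant of $v$. Then $\|F\|_{L^p(w)}\lesssim\|G\|_{L^p(w)}$ for $0<p<\infty$ and $w\in A_q$. For given $p$ and $w$, only weights $v$ with bounded index and constant are used.*

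*Proof.* Let $p<2$. Take the majorant $W$ of $G^{p/q}$ in $L^q(w)$. Put $U=W^{q/p}$ and $v=wU^{p-2}=wW^{-s}$, where $s=q(2-p)/p$. On a ball in a slice,
$$\langle v\rangle\lesssim\langle w\rangle\langle W\rangle^{-s},\qquad\langle v^{-1/(q+s-1)}\rangle^{q+s-1}\le\langle w^{-1/(q-1)}\rangle^{q-1}\langle W\rangle^s,$$
the second by Hölder's inequality. So $v\in A_{q+s}$. Since $G\le U$,
$$\int F^pw\le\Big(\int F^2v\Big)^{p/2}\Big(\int U^pw\Big)^{1-p/2}\lesssim\int U^pw\lesssim\int G^pw .$$

Let $p>2$, and test $F^2$ against $0\le h\in L^{(p/2)'}(w)$. Form a majorant $H$ of $h$ using the one-variable maximal operators of the measures $w\,d\mu_i$. Then $\langle Hw\rangle\lesssim\langle w\rangle\inf H$ on balls in slices, so $Hw\in A_q$. Apply the hypothesis with $v=Hw$, and then Hölder's inequality. ∎

## 3. Telescoping with a cutoff

In Sections 3 and 4 we work on one factor. Fix a large number $N$. A family $(T_{k,l})$ is *almost diagonal* if
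$$|T_{k,l}(x,y)|\lesssim|Q'|^{-1}\Lambda(Q,Q')^{-N}\qquad(x\in Q\in\mathcal D_k,\ y\in Q'\in\mathcal D_l).$$
A localized family satisfies this bound for $l=k$, for every $N$.

**Definition.** A *resolution of order $N$* is a commuting localized family $(P_k)$ such that, with $D_k=P_{k+1}-P_k$:

* $P_k\to I$ as $k\to\infty$ and $P_k\to0$ as $k\to-\infty$, strongly in $L^2$;
* $(P_kD_l)_{l\ge k}$ is almost diagonal.

A *test family* for $(P_k)$ is a localized family $(\Psi_k)$, with kernels taking values in a separable Hilbert space, such that $\sum_k\|\Psi_kf\|_2^2\lesssim\|f\|_2^2$ and $(\Psi_kD_l)_{k,l\in\mathbb Z}$ is almost diagonal.

Fix such families and $f\in L^2$. Put
$$f_l=(P_l+P_{l+1})f,\qquad u(Q)=\langle|P_kf|+|P_{k+1}f|\rangle_Q\quad(Q\in\mathcal D_k).$$
Since $D_lf_l=(P_{l+1}^2-P_l^2)f$, we have in $L^2$
$$f=\sum_lD_lf_l=P_k^2f+\sum_{l\ge k}D_lf_l .\tag{5}$$
For $\chi:\mathcal D\to[0,1]$ put $\chi_l=\sum_{Q\in\mathcal D_l}\chi(Q)1_Q$ and
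$$F_\chi=\sum_lD_l(\chi_lf_l),\qquad E_\chi(Q)=\sum_{Q'}\Lambda(Q,Q')^{-N}|\chi(Q)-\chi(Q')|\,u(Q').$$

**Lemma 3.** *Suppose $\chi$ takes a single value on the generations $\le k_0$ and vanishes on all sufficiently late generations. Then:*

1. *$|F_\chi|\lesssim\sum_{l\ge k_0}\sum_{Q\in\mathcal D_l}E_\chi(Q)1_Q$.*
2. *$|\chi(Q)\Psi_kf-\Psi_kF_\chi|\lesssim E_\chi(Q)$ on each $Q\in\mathcal D_k$.*
3. *If $\chi=1$ on the generations $\le k_0$, then $|P_j(f-F_\chi)|\lesssim E_\chi(Q)$ on each $Q\in\mathcal D_{k_0}$, for $j=k_0,k_0+1$.*

*Proof.* The commutator $D_l(\chi_lf_l)-\chi_lD_lf_l$ vanishes for $l\le k_0$. It is $O(E_\chi(Q))$ on $Q\in\mathcal D_l$, because $(D_l)$ is localized. The remaining sum telescopes:
$$\sum_l\chi_lD_lf_l=\sum_{l>k_0}(\chi_{l-1}-\chi_l)P_l^2f .$$
On $Q\in\mathcal D_l$ we have $|P_l^2f|\lesssim\sum_{Q'\in\mathcal D_l}\Lambda(Q,Q')^{-N}u(Q')$. Also
$$|\chi(Q^{(1)})-\chi(Q)|\le|\chi(Q^{(1)})-\chi(Q')|+|\chi(Q)-\chi(Q')|.$$
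So the $l$th term is $O(E_\chi(Q^{(1)})+E_\chi(Q))$ on $Q$. This proves the first assertion.

By (5), the expressions in the other two assertions equal
$$\sum_l\Psi_kD_l\big((\chi(Q)-\chi_l)f_l\big)\qquad\text{and}\qquad\sum_{l>k_0}P_jD_l\big((1-\chi_l)f_l\big).$$
Almost diagonality gives both bounds. ∎

## 4. Two weighted inequalities in one variable

Let $\|b\|_{BMO}\le B$ and $n\in\mathbb Z$, and put $v(Q)=e^{b_Q}u(Q)$. The order $N$ is assumed large in terms of $B$ and the underlying space. Constants may depend on $B$, but not otherwise on $b$, and not on $n$ or $f$.

**Proposition 4.** *Suppose $V\ge0$ and $\delta^{(k-n)_+}v(Q)\le\langle V\rangle_Q$ for all $k$ and all $Q\in\mathcal D_k$. Then*
$$\sum_{k\le n}\sum_{Q\in\mathcal D_k}e^{2b_Q}\int_Q|\Psi_kf|^2\lesssim\|V\|_2^2 .$$

*Proof.* Fix $n_0<n$. It suffices to bound the sum over $n_0\le k\le n$, uniformly in $n_0$.

Select all cubes of generation $n_0$. Below each selected cube $T$, select the maximal cubes $Q$ of generation $\le n$ with $|b_Q-b_T|>CB$, and repeat. For $C$ large, these cubes cover at most half of $T$. Finally select all cubes of generation $n+1$. The indicator of the resulting family $\mathcal S$ is Carleson.

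Write $Q\not\sim Q'$ if some $T\in\mathcal S$ contains exactly one of $Q,Q'$. Then
$$\tau(Q)=\sum_{Q'\not\sim Q}\Lambda(Q,Q')^{-3\nu}$$
is Carleson. To see this, sum $\tau(Q)|Q|$ over $Q\subset S$. The terms with $Q'\not\subset S$ contribute $O(|S|)$ by Lemma 1(b). In the other terms the separating cube $T$ lies in $S$. By Lemma 1(b) again, they contribute at most $C\sum_{T\in\mathcal S,\,T\subset S}|T|\lesssim|S|$.

For $T\in\mathcal S$ of generation $\le n$, let $\chi^T$ be the indicator of the cubes whose smallest containing member of $\mathcal S$ is $T$. On these cubes $e^{b_Q}\approx e^{b_T}$. Lemma 3 and the $L^2$ bound for $\Psi$ give
$$\sum_k\sum_{Q\in\mathcal D_k}\chi^T(Q)\int_Q|\Psi_kf|^2\lesssim\|F_{\chi^T}\|_2^2+\sum_QE_{\chi^T}(Q)^2|Q|\lesssim\Big\|\sum_QE_{\chi^T}(Q)1_Q\Big\|_2^2 .$$
Multiply by $e^{2b_T}$ and sum over $T$. Since $\ell^1\subset\ell^2$, the sum to be estimated is at most
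$$C\Big\|\sum_Q1_Q\sum_Te^{b_T}E_{\chi^T}(Q)\Big\|_2^2 .$$

For given $Q,Q'$, at most two cubes $T$ have $\chi^T(Q)\ne\chi^T(Q')$. For such a $T$ we have $Q\not\sim Q'$ and $e^{b_T}\lesssim\Lambda^{CB}e^{b_{Q'}}$. Moreover one of $Q,Q'$ has generation $\le n$, so the hypothesis and (3) give
$$v(Q')\le\Lambda\langle V\rangle_{Q'}\lesssim\Lambda^{\nu+1}\inf_QMV .$$
Hence $\sum_Te^{b_T}E_{\chi^T}(Q)\lesssim\tau(Q)\inf_QMV$ for $N$ large. Lemma 1(a) finishes the proof. ∎

Now define
$$c(T)=1_{\mathcal D_{n+1}}(T)+\sum_{T':\,T'^{(1)}=T^{(1)}}|b_{T'}-b_{T^{(1)}}|^2,\qquad\sigma_b(Q)=\tilde c(Q)^{1/2},$$
with $\tilde c$ as in Lemma 1(c). The sequence $\sigma_b$ has two properties.

* **Packing.** The sequence $c$ is Carleson, by orthogonality of martingale differences, the John–Nirenberg inequality and doubling. So $\sigma_b^2$ is Carleson, uniformly in $n$.
* **Convexity.** The number $\sigma_b(Q)$ is the $\ell^2$ norm of a sequence that depends affinely on $b$. So Minkowski's integral inequality applies to averages of functions $b$.

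**Proposition 5.** *We have*
$$\sum_{k\le n}\sum_{Q\in\mathcal D_k}e^{2b_Q}\int_Q|\Psi_kf|^2\lesssim\sum_k\sum_{Q\in\mathcal D_k}\sigma_b(Q)^2e^{2b_Q}\int_Q\big(|P_kf|^2+|P_{k+1}f|^2\big).\tag{6}$$

*Proof.* Write $\sigma=\sigma_b$, and put
$$y(Q)=\sum_{Q'}\Lambda(Q,Q')^{-2\nu}\sigma(Q')v(Q'),\qquad Y=\Big(\sum_Qy(Q)^21_Q\Big)^{1/2}.$$
By Cauchy–Schwarz and (3), $\|Y\|_2^2$ is at most a constant times the right side of (6). We shall verify the hypothesis of Proposition 4 with $V=C\,M(Y^{4/3})^{3/4}$. Since $\|V\|_2\lesssim\|Y\|_2$, this will prove (6).

If $Q\in\mathcal D_k$ with $k>n$, the ancestor of generation $n+1$ gives $\sigma(Q)^2\gtrsim\delta^{k-n}$. Thus $\delta^{k-n}v(Q)\lesssim y(Q)\le\inf_QY$, as required. It remains to treat $k\le n$.

*Step 1: a distance built from cones.* Put $\varphi_T(Q)=(1-d(z_Q,T)/\ell_T)_+$ if $\ell_Q\le\ell_T$, and $\varphi_T(Q)=0$ otherwise. Note that $\varphi_T(Q)=1$ when $Q\subset T$. Let
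$$\rho(Q,Q')=\sum_Tc(T)|\varphi_T(Q)-\varphi_T(Q')|.$$
We claim that, with $\Lambda=\Lambda(Q,Q')$,
$$\rho(Q,Q')\lesssim\log\Lambda,\qquad\rho(Q,Q')\lesssim\Lambda^{3\nu+1}\sigma(Q)\sigma(Q').\tag{7}$$

First,
$$|\varphi_T(Q)-\varphi_T(Q')|\le\min(1,\Lambda\ell_Q/\ell_T).$$
This is the Lipschitz bound if $\ell_Q,\ell_{Q'}\le\ell_T$; otherwise $\Lambda\ell_Q/\ell_T\ge1$. Only boundedly many $T$ in each generation contribute, and they satisfy $\ell_T\ge\min(\ell_Q,\ell_{Q'})$. Taking $Q$ to be the smaller cube and summing over generations gives the first estimate in (7).

For the second, define $j\ge0$ by $\delta^j=\min(1,\ell_Q/\ell_T)$. If $\varphi_T(Q)$ or $\varphi_T(Q')$ is nonzero, then
$$\Lambda(Q^{(j)},T)\approx1+\frac{\ell_Q+d(z_Q,z_T)}{\ell_T}\lesssim\Lambda .$$
Therefore $|\varphi_T(Q)-\varphi_T(Q')|\lesssim\Lambda^{3\nu+1}\delta^j\Lambda(Q^{(j)},T)^{-3\nu}$, and so $\rho(Q,Q')\lesssim\Lambda^{3\nu+1}\sigma(Q)^2$. The same holds with $\sigma(Q')^2$ by symmetry. Take the geometric mean.

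*Step 2: the cutoff.* Fix $Q\in\mathcal D_k$ with $k\le n$, and put
$$A(Q')=\sum_{\ell_T<\ell_Q}c(T)\varphi_T(Q'),\qquad\chi=(1-A)_+ .$$
Then $\chi=1$ on the generations $\le k$, and $\chi=0$ on the generations $>n$. The first and third assertions of Lemma 3 give
$$u(Q)\lesssim\sum_{S\in\mathcal D_k}\Lambda(Q,S)^{-N}\frac1{|S|}\sum_{Q'\subset S}|Q'|E_\chi(Q').\tag{8}$$

If $\chi(Q')\ne\chi(Q'')$, then one of $A(Q'),A(Q'')$ is less than $1$. In that case $A(Q')\le1+\rho(Q',Q'')\lesssim\log\Lambda(Q',Q'')$. Since also $|\chi(Q')-\chi(Q'')|\le\rho(Q',Q'')$, (7) yields
$$|\chi(Q')-\chi(Q'')|\lesssim\Lambda(Q',Q'')^{C}e^{-3A(Q')}\sigma(Q')\sigma(Q''),\tag{9}$$
where $C$ depends only on $B$ and the space.

For $Q'\subset S\in\mathcal D_k$ put
$$Z_S(Q')=\exp\Big(b_S-b_{Q'}-3\sum_{Q'\subset T\subsetneq S}c(T)\Big).$$
The sum in the exponent is at most $A(Q')$. By (3),
$$e^{b_Q}u(Q'')\le\Lambda(Q,S)^{CB}\,e^{b_S-b_{Q'}}\,\Lambda(Q',Q'')^{CB}\,v(Q'').$$
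Inserting this and (9) in (8), we get for $N$ large
$$v(Q)\lesssim\sum_{S\in\mathcal D_k}\Lambda(Q,S)^{-2\nu}\frac1{|S|}\sum_{Q'\subset S}|Q'|\,Z_S(Q')\sigma(Q')y(Q').\tag{10}$$

*Step 3: an exponential supermartingale.* On the children $T$ of a cube $Q'$, the increment $\xi=b_T-b_{Q'}$ has mean zero. The number $c=c(T)$ is the same for all these children, and $\xi^2\le c$. By convexity of the exponential,
$$\langle e^{-5\xi}\rangle_{Q'}\le\cosh(5\sqrt c)\le e^{15c}.$$
Thus $Z_S^5$ is a non-negative dyadic supermartingale on $S$ with initial value $1$.

Let $Z_S^*=\sup_{Q'\subset S}Z_S(Q')1_{Q'}$. The maximal inequality gives $|\{Z_S^*>\lambda\}|\le\lambda^{-5}|S|$, so $\int(Z_S^*)^4\lesssim|S|$. By packing and Lemma 1(a),
$$\Big\|\sum_{Q'\subset S}\sigma(Q')^2Z_S(Q')^21_{Q'}\Big\|_2^2\lesssim|S| .$$
Apply Cauchy–Schwarz pointwise to the sum over $Q'$ in (10), and then Hölder's inequality with exponents $4$ and $4/3$. This gives
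$$v(Q)\lesssim\sum_{S\in\mathcal D_k}\Lambda(Q,S)^{-2\nu}\langle Y^{4/3}\rangle_S^{3/4}\lesssim\inf_QM(Y^{4/3})^{3/4}.\qquad∎$$

Summing over coordinates shows that (6) also holds for Hilbert-valued $f$.

## 5. The product Carleson estimate

Take a resolution and a test family on each factor. For $k\in\mathbb Z^m$, let $P_k$ and $\Psi_k$ be their tensor products.

**Theorem 6.** *Let $\|b\|_{bmo}\le B$, and let $N$ be large in terms of $B$ and $X$. Suppose $f\in L^2(X)$ and*
$$e^{b_R}\sup_R|P_kf|\le1\qquad(k\in\mathbb Z^m,\ R\in\mathcal D_k).$$
*Then, for every $0\le g\in L^2(X)$,*
$$\sum_k\sum_{R\in\mathcal D_k}e^{2b_R}\langle g\rangle_R^2\int_R|\Psi_kf|^2\lesssim\|g\|_2^2 .\tag{11}$$

*Proof.* We use induction on $m$. For $m=0$ the space is a point and the claim is trivial.

Write $X=X_1\times X'$, $R=I\times J$ and $k=(k_1,k')$. It suffices to bound the sum over $k_1\le n$, uniformly in $n$. Let $G$ be the majorant of $g$ in $L^2(X)$, and put $\tilde b=b+\log G$. By (4), $\|\tilde b\|_{bmo}\le B+C$ and
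$$e^{b_R}\langle g\rangle_R\lesssim e^{\tilde b_R}\lesssim e^{b_R}\inf_RG .\tag{12}$$

Fix $J\in\mathcal D_{k'}$ and $x'\in J$. Apply (6) on $X_1$ to the function $\Psi'_{k'}f(\cdot,x')$, with the BMO function $\tilde b^J(x_1)=\langle\tilde b(x_1,\cdot)\rangle_J$. Integrate over $x'\in J$ and sum over $J$. The truncated left side of (11) is then at most
$$C\sum_k\sum_{I\times J\in\mathcal D_k}\sigma_{\tilde b^J}(I)^2e^{2\tilde b_{I\times J}}\sum_{j=k_1}^{k_1+1}\int_I\int_J|\Psi'_{k'}P^1_jf|^2 .\tag{13}$$

Define
$$g_I(x')=\sigma_{\tilde b(\cdot,x')}(I)\,\langle G(\cdot,x')\rangle_I .$$
By convexity, $\sigma_{\tilde b^J}(I)$ is at most the average of $\sigma_{\tilde b(\cdot,x')}(I)$ over $x'\in J$. Also $\inf_{I\times J}G\le\langle G(\cdot,x')\rangle_I$ for almost every $x'\in J$. So (12) gives
$$\sigma_{\tilde b^J}(I)\,e^{\tilde b_{I\times J}}\lesssim e^{b_{I\times J}}\langle g_I\rangle_J .$$

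Now fix $I$ and $j\in\{k_1,k_1+1\}$. For almost every $x_1\in I$, the function $P^1_jf(x_1,\cdot)\in L^2(X')$ satisfies the hypothesis of the theorem on $X'$, up to a constant, with the $bmo$ function $x'\mapsto\langle b(\cdot,x')\rangle_I$. For $j=k_1+1$ this uses $|b_{I'\times J}-b_{I\times J}|\lesssim B$ for the children $I'$ of $I$.

The induction hypothesis, applied with $g_I$, bounds (13) by a constant times
$$\sum_I|I|\,\|g_I\|_{L^2(X')}^2=\int_{X'}\sum_I\sigma_{\tilde b(\cdot,x')}(I)^2\langle G(\cdot,x')\rangle_I^2\,|I|\,d\mu'(x').$$
By packing and Lemma 1(a) on each slice, this is at most $C\|M_1G\|_2^2\lesssim\|g\|_2^2$. ∎

## 6. Norm inequalities for resolutions

For families of functions on $X$ indexed by $\mathbb Z^m$, write $F'\prec F$ if
$$\sup_R|F'_k|\lesssim\sum_l\sum_{R'\in\mathcal D_l}\Lambda(R,R')^{-N}\langle|F_l|\rangle_{R'}\qquad(R\in\mathcal D_k).$$
Applying $P_k$ to (5) in each variable shows that $Pf\prec Pf$, where $Pf=(P_kf)_k$.

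The next lemma is the Strömberg–Torchinsky argument, as used in [SY, §3].

**Lemma 7.** *Let $0<\theta\le1$ and $N\ge\nu+\nu/\theta$. Suppose that $\sup_k\|F_k\|_2<\infty$, $F\prec F$ and $F'\prec F$. Suppose also that $\langle|F_k|^\theta\rangle_R\le\langle V^\theta\rangle_R$ for all $k$ and $R\in\mathcal D_k$. Then*
$$\sup_{R'}|F'_l|\lesssim\Lambda(R,R')^{\nu/\theta}\inf_R\mathcal M(V^\theta)^{1/\theta}\qquad\text{for all }R\text{ and all }R'\in\mathcal D_l .$$

*Proof.* Fix $R$. Put $\gamma=\inf_R\mathcal M(V^\theta)$ and
$$a=\sup_l\sup_{R'\in\mathcal D_l}\Lambda(R,R')^{-\nu/\theta}\sup_{R'}|F_l|.$$
The number $a$ is finite, by $F\prec F$, (3) and the bound $\langle|F_l|\rangle_{R'}\le|R'|^{-1/2}\|F_l\|_2$. Writing $|F_l|=|F_l|^{1-\theta}|F_l|^\theta$ and using (3), we get
$$\langle|F_l|\rangle_{R'}\lesssim a^{1-\theta}\gamma\,\Lambda(R,R')^{\nu/\theta}.$$
Insert this in $F\prec F$ and use the submultiplicativity of $\Lambda$. This gives $a\lesssim a^{1-\theta}\gamma$, so $a\lesssim\gamma^{1/\theta}$. Now insert the same estimate in $F'\prec F$. ∎

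Define
$$f_P^*=\sup_k\sup_{R\in\mathcal D_k}1_R\sup_R|P_kf|,\qquad(S_\Psi f)^2=\sum_k\sum_{R\in\mathcal D_k}\langle|\Psi_kf|^2\rangle_R1_R .$$
Adjoints are denoted by $\dagger$.

**Theorem 8.** *Let $w\in A_q$. Let $N$ be large in terms of $X$, $q$ and the $A_q$ constant of $w$. The following hold for $f\in L^2(X)$, with norms in $L^2(w)$.*

(a) *$\|S_\Psi f\|\lesssim\|f_P^*\|\lesssim\|\sup_k|P_kf|\|$.*

(b) *Suppose that on each factor $(P_k^\dagger)$ is also a resolution of order $N$. Suppose further that $D_k=\Phi_k^\dagger\Theta_k$, where $(\Phi_k)$ is a test family for $(P_k^\dagger)$ and $\sum_k\|\Theta_kh\|_2^2\lesssim\|h\|_2^2$. Then $\|f_P^*\|\lesssim\|S_\Theta f\|$.*

*Proof.* We may assume $q\ge2$. Put $\theta=2/q$.

(a) The second inequality follows from Lemma 7 with $F=F'=Pf$ and $V=\sup_k|P_kf|$.

For the first, assume $0<\|f_P^*\|<\infty$. Let $W$ be the majorant of $(f_P^*)^\theta$ in $L^q(w)$, and put $U=W^{1/\theta}$ and $b=-\log U$. Then $\|b\|_{bmo}\lesssim1$ independently of $f$ and $P$, and
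$$\sup_R|P_kf|\le\inf_RU\le e^{-b_R}.$$
Take $g=Uw^{1/2}$. Jensen's inequality gives
$$e^{2b_R}\langle g\rangle_R^2\ge\exp\langle\log w\rangle_R\gtrsim\langle w\rangle_R .$$
Theorem 6 now yields $\|S_\Psi f\|^2\lesssim\int U^2w\lesssim\|f_P^*\|^2$.

(b) The first two steps take place on one factor.

*Step 1: synthesis.* Let $\sum_k\|h_k\|_2^2<\infty$, and put $\mathcal A(h)^2=\sum_k\sum_{Q\in\mathcal D_k}\langle|h_k|^2\rangle_Q1_Q$. We claim that
$$\Big\|\sum_k\Phi_k^\dagger h_k\Big\|_{L^2(w)}\lesssim\|\mathcal A(h)\|_{L^2(w)}.\tag{14}$$
By duality and Cauchy–Schwarz, it suffices to show, for $\phi\in L^2$, that
$$\sum_k\sum_{Q\in\mathcal D_k}\langle w\rangle_Q^{-1}\int_Q|\Phi_k\phi|^2\lesssim\|\phi w^{-1/2}\|_2^2 .$$
Take $b=-\frac12\log w$, so that $e^{2b_Q}\approx\langle w\rangle_Q^{-1}$. By the Hölder and reverse Hölder inequalities, there is $r\in(1,2)$ such that
$$e^{b_Q}\langle|\phi|\rangle_Q\lesssim\langle|\phi w^{-1/2}|^r\rangle_Q^{1/r}.$$
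By localization and (3), Proposition 4 applies to $P^\dagger$, $\Phi$ and $\phi$, with $V=C\,M(|\phi w^{-1/2}|^r)^{1/r}$. Letting $n\to\infty$ proves (14).

Estimate (14) extends to Hilbert-valued functions by summing over coordinates. By Lemma 2 it then also holds with unweighted $L^\theta$ quasi-norms, for $N$ large.

*Step 2: localization.* For Hilbert-valued $f\in L^2$ and $Q\in\mathcal D_k$, we claim that
$$\langle|P_kf|^\theta\rangle_Q\lesssim\sum_{T\in\mathcal D_k}\Lambda(Q,T)^{-2\nu}\big\langle|f|^\theta+(S_\Theta f)^\theta\big\rangle_T .\tag{15}$$
Write $f-P_kf=\sum_{T\in\mathcal D_k}\Xi_T$, where $\Xi_T=\sum_{l\ge k}\Phi_l^\dagger(1_T\Theta_lf)$. Step 1 gives $\int|\Xi_T|^\theta\lesssim\int_T(S_\Theta f)^\theta$. This handles the terms with $\Lambda(Q,T)\le C_1$, for any fixed $C_1$.

If $\Lambda(Q,T)>C_1$ and $C_1$ is large, then $d(Q,Q')\gtrsim\Lambda(Q,Q')\ell_{Q'}$ for all $Q'\subset T$. So (1) gives, for $K$ large,
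$$\sup_Q|\Xi_T|\lesssim\sum_{Q'\subset T}\Lambda(Q,Q')^{-K}\inf_{Q'}S_\Theta f\lesssim\Lambda(Q,T)^{-2\nu/\theta}\langle(S_\Theta f)^\theta\rangle_T^{1/\theta}.$$
The last step uses $|T|/|Q'|\lesssim\Lambda(Q,Q')^\nu$ and $\Lambda(Q,T)\lesssim\Lambda(Q,Q')$. Summing $\theta$th powers proves (15).

*Step 3: iteration.* On the $i$th factor define the linear maps
$$\mathcal T_i^0f(x)=\big(1_Q(x)|Q|^{-1/2}\,(\Theta_kf)|_Q\big)_{k,\,Q\in\mathcal D_k},\qquad\mathcal T_if=(f,\mathcal T_i^0f).$$
They are bounded from $L^2$ to Hilbert-valued $L^2$, and $|\mathcal T_i^0f|=S_\Theta f$. Put $\mathcal T=\bigotimes_i\mathcal T_i$. Applying (15) in each variable, with Fubini's theorem and then (3), gives
$$\langle|P_kf|^\theta\rangle_R\lesssim\sum_{R'\in\mathcal D_k}\Lambda(R,R')^{-2\nu}\langle|\mathcal Tf|^\theta\rangle_{R'}\lesssim\inf_R\mathcal M(|\mathcal Tf|^\theta).$$
By Lemma 7, $(f_P^*)^\theta\lesssim\mathcal M\mathcal M(|\mathcal Tf|^\theta)$. Hence $\|f_P^*\|\lesssim\|\mathcal Tf\|$.

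Finally, (14) with $h_k=\Theta_kh$ gives $\int_{X_i}|\mathcal T_ih|^2w\lesssim\int_{X_i}|\mathcal T_i^0h|^2w$ on each slice. Using this in one variable after another, we obtain
$$\|\mathcal Tf\|\lesssim\Big\|\bigotimes_i\mathcal T_i^0f\Big\|=\|S_\Theta f\|.\qquad∎$$

## 7. Proofs of Theorem A and Corollary C

By Lemma 2 it suffices to prove Theorem A for $p=2$. Fix $w\in A_q$. Unmarked norms are in $L^2(w)$.

**Kernel bounds.** We first work on one factor. The adjoint $L^\dagger$ also satisfies (L1) and (L2).

The operators $(tL)^je^{-tL}$ satisfy the bounds in (L2), by the following standard argument. Let $Q,Q'$ be cubes of size comparable to $t^{1/\beta}$. The function $z\mapsto1_Qe^{-zL}1_{Q'}$ is holomorphic and uniformly bounded in operator norm on a disc $|z-t|<ct$. On the real diameter its norm is $O(\Lambda^{-K})$ for every $K$. The two-constants theorem and Cauchy's formula give $\|1_Q(tL)^je^{-tL}1_{Q'}\|_{2\to2}\lesssim\Lambda^{-K}$ for every $K$. Composing on both sides with $e^{-tL}$ gives the pointwise bounds.

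**The resolution.** Let $t_k=\delta^{\beta k}$, let $a$ be a large integer, and put
$$P_k=e^{-2t_kL}\sum_{j<a}\frac{(2t_kL)^j}{j!}.$$
Differentiating in the time parameter shows that
$$D_k=\frac{2^a}{(a-1)!}\int_{t_{k+1}}^{t_k}(sL)^ae^{-2sL}\frac{ds}s .\tag{16}$$
The $P_k$ commute and are localized. They have the required strong limits because $L$ is injective and sectorial. For $j\ge1$ define
$$\Psi_k^{(j)}f=\big((st_kL)^je^{-st_kL}f\big)_s,$$
with values in $L^2([\delta^\beta,1],ds/s)$. The quadratic estimate implied by (L1) [Mc] says that $\sum_k\|\Psi_k^{(j)}f\|_2^2\lesssim\|f\|_2^2$.

We use the identity
$$(tL)^je^{-tL}(sL)^ae^{-sL}=\frac{t^js^a}{(s+t)^{j+a}}\big((s+t)L\big)^{j+a}e^{-(s+t)L}.$$
If $\beta(a-1)\ge N+\nu$, it shows that the following families are almost diagonal:

* $P_kD_l$ and $e^{-tL}D_l$ for $l\ge k$, uniformly in $t\in[t_{k+1},t_k]$;
* $\Psi_k^{(a)}D_l$ and $\Psi_k^{(a-1)}D_l$ for all $k,l$.

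The same holds for $L^\dagger$. By (16), $D_k=\Phi_k^\dagger\Psi_k^{(1)}$, where $\Phi$ is a constant multiple of the family $\Psi^{(a-1)}$ for $L^\dagger$. So both parts of Theorem 8 apply.

On $X$, let $S_j$ be defined like $S$, with $(tL)^je^{-tL}$ in place of $tLe^{-tL}$. Fubini's theorem and doubling give $\|S_jf\|\approx\|S_{\Psi^{(j)}}f\|$. Therefore
$$\|S_af\|\lesssim\|f_P^*\|\lesssim\|Sf\|.\tag{17}$$

**Lowering the order.** In one variable,
$$tLe^{-tL}=\frac t{(a-2)!}\int_t^\infty(s-t)^{a-2}L^ae^{-sL}\,ds=\int_{t/2}^\infty\kappa(t,r)\,e^{-rL}(rL)^ae^{-rL}\frac{dr}r,$$
with $0\le\kappa(t,r)\lesssim t/r$. Use this in every variable. Let $h_r(x,z)$ be the product of the bounds in (L2), with $K$ large. If $y\in B_t(x)$ and all $r_i\ge t_i/2$, the kernel of $e^{-rL}$ at $(y,z)$ is $O(h_r(x,z))$. Cauchy–Schwarz and integration in $t$ give
$$Sf(x)^2\lesssim\iint h_r(x,z)\,|(rL)^ae^{-rL}f(z)|^2\,d\mu(z)\frac{dr}r .$$
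By doubling, $\int h_r(x,z)w(x)\,d\mu(x)\lesssim\langle w\rangle_{B_r(z)}$. Hence
$$\|Sf\|\lesssim\|S_af\|.\tag{18}$$

**The maximal functions.** For $k\in\mathbb Z^m$ let $H_k=e^{-t_kL}f$. Let $\bar H_k$ be the supremum of $|e^{-tL}f|$ over all $t$ whose $i$th coordinate lies in $[\delta_i^{\beta_i(k_i+1)},\delta_i^{\beta_ik_i}]$ for each $i$.

Applying $e^{-tL}$ to (5) in each variable gives $\bar H\prec Pf$. Also $Pf\prec H$, because on each factor $P_k$ is a localized family composed with $e^{-t_kL}$. Combining the two gives $H\prec H$, with a harmless loss of $\nu$ in the order.

Apply Lemma 7 with $(F,F',V)=(Pf,\bar H,f_P^*)$, and again with $(F,F',V)=(H,Pf,f^+)$. This gives
$$\|f^*\|\lesssim\|f_P^*\|\lesssim\|f^+\|\le\|f^*\|.$$
Together with (17) and (18), this proves Theorem A. ∎

**Proof of Corollary C.** We may take $\lambda=1$. Let $W$ be the majorant in $L^2(X)$ of $(f^*)^{1/4}1_{\{f^*>1\}}$, with $W=0$ if this function vanishes. As in Lemma 2, $v=(1+W)^{-8}$ lies in $A_{10}$ with a uniform constant. Moreover $(f^*)^2v\le\min(f^*,1)^2$. By Theorem A,
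$$|\{Sf>1\}|\le|\{W>1\}|+2^8\int(Sf)^2v\lesssim\int\min\big((f^*)^2,(f^*)^{1/2}\big).$$
We have $f^*\lesssim\mathcal Mf$. Iterating the weak $(1,1)$ inequality gives the standard bound
$$|\{\mathcal Mf>s\}|\lesssim\int\frac{|f|}s\log^{m-1}\Big(e+\frac{|f|}s\Big).$$
Integrate this against $\min(s,s^{-1/2})\,ds$ to conclude. ∎

## 8. Proof of Theorem B

We use the following results of [AH], valid on each factor.

* At each scale $\delta^k$ there is a partition of unity by splines. They are supported in balls of radius $C\delta^k$ with $\delta^k$-separated centres, and are $\eta$-Hölder at that scale.
* The orthogonal projections $P_k$ onto the spline spaces increase from $0$ to $I$. They form an approximation of the identity.
* The wavelets $\psi^k_\alpha$ form an orthonormal basis of the range of $D_k$. They have $\delta^{k+1}$-separated centres $y_\alpha^k$, and for some $c,s>0$,
$$|\psi^k_\alpha(x)|\lesssim|B(y^k_\alpha,\delta^k)|^{-1/2}\exp\big(-c(d(x,y^k_\alpha)/\delta^k)^s\big).$$

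**The projections.** We have $P_kD_l=0$ for $l\ge k$, and $D_kD_l=0$ for $k\ne l$. So Theorem 8 applies for every $N$, with $\Psi=\Phi=\Theta=D$.

On $X$, the tensor product $D_k$ satisfies $D_kf=\sum_\alpha\langle f,\psi^k_\alpha\rangle\psi^k_\alpha$ and $\langle f,\psi^k_\alpha\rangle=\langle D_kf,\psi^k_\alpha\rangle$. The decay of the wavelets, Cauchy–Schwarz and doubling therefore give, for each $k$,
$$\sum_\alpha|\langle f,\psi^k_\alpha\rangle|^2\langle w\rangle_{R^k_\alpha}\approx\sum_{R\in\mathcal D_k}\langle w\rangle_R\int_R|D_kf|^2 .$$
Thus $\|S_Wf\|_{L^2(w)}\approx\|S_Df\|_{L^2(w)}$. Theorem 8 and Lemmas 7 and 2 prove Theorem B for $T=P$, for all $p$ and $w$.

**General approximations of the identity.** Let $T,T'$ be approximations of the identity on one factor. Put $T^+f=\sup_k|T_kf|$, and let $\omega/(\omega+\eta)<\theta<1$. We claim that
$$\sup_k\sup_{d(x,y)<\delta^k}|T'_kf(y)|^\theta\lesssim M\big((T^+f)^\theta\big)(x).\tag{19}$$
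Iteration then gives (19) on $X$, with $\mathcal M$ in place of $M$. Choosing $\theta<p$ and comparing $T$ with $P$ in both directions finishes the proof.

Estimates of the form (19) go back to Uchiyama [U]. We give a proof under our hypotheses. Let $B_Q=B(z_Q,C_0\ell_Q)$, with $C_0$ large. Let $G(Q)$ be the supremum of $|\int f\phi|$ over all $\phi$ supported in $B_Q$ with
$$|\phi|\le|Q|^{-1},\qquad|\phi(y)-\phi(y')|\le|Q|^{-1}(d(y,y')/\ell_Q)^\eta .$$
Splitting the kernels with the splines gives, for $Q\in\mathcal D_k$ and every $K$,
$$\sup_Q\big(|T_kf|+|T'_kf|\big)\lesssim\sum_{S\in\mathcal D_k}\Lambda(Q,S)^{-K}G(S).\tag{20}$$

For $\phi$ as above and $l=k+j$, write
$$\int f\phi=\int\phi\,T_lf+\int fr,\qquad r(y)=\int T_l(x,y)\big(\phi(y)-\phi(x)\big)\,d\mu(x).$$
The kernel assumptions give
$$|r(y)|\lesssim\delta^{j\eta}|Q|^{-1}(1+d(y,z_Q)/\ell_Q)^{-K}.$$
For $d(y,y')\le\delta^l$, they give the same bound for $|r(y)-r(y')|$, with the extra factor $(d(y,y')/\delta^l)^\eta$. Splitting $r$ with the splines of scale $\delta^l$, we get $|\int fr|\le C\delta^{j\eta}\Sigma$, where $C$ is independent of $j$ and
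$$\Sigma=\sum_{Q'\in\mathcal D_l}\frac{|Q'|}{|Q|}\Big(1+\frac{d(z_Q,z_{Q'})}{\ell_Q}\Big)^{-K}G(Q').$$

By Young's inequality,
$$\Big|\int\phi\,T_lf\Big|\le\varepsilon\sup_{B_Q}|T_lf|+C_\varepsilon\langle(T^+f)^\theta\rangle_{B_Q}^{1/\theta}.$$
By (20), the supremum is at most $C_j\Sigma$. Choose $\varepsilon=\delta^{j\eta}/C_j$. Take $\theta$th powers and use $|Q|/|Q'|\lesssim\delta^{-j\omega}(1+d(z_Q,z_{Q'})/\ell_Q)^\omega$. For $K$ large,
$$G(Q)^\theta\le C_j'\langle(T^+f)^\theta\rangle_{B_Q}+C\delta^{j(\eta\theta-\omega(1-\theta))}\sum_{Q'\in\mathcal D_{k+j}}\frac{|Q'|}{|Q|}\Big(1+\frac{d(z_Q,z_{Q'})}{\ell_Q}\Big)^{-2\nu}G(Q')^\theta .\tag{21}$$
The exponent $\eta\theta-\omega(1-\theta)$ is positive.

Fix $x$ and $k_0$. For $k\ge k_0$ put
$$\pi(y)=|B(x,\delta^{k_0})|^{-1}(1+d(x,y)/\delta^{k_0})^{-\nu},\qquad\gamma_k=\sum_{Q\in\mathcal D_k}G(Q)^\theta\int_Q\pi .$$
Multiply (21) by $\int_Q\pi$ and sum over $Q\in\mathcal D_k$. For a sufficiently large fixed $j$, this gives
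$$\gamma_k\le C\,M\big((T^+f)^\theta\big)(x)+\tfrac12\gamma_{k+j}.$$
The sequence $(\gamma_k)$ is bounded, since $G(Q)\lesssim\inf_QMf$ and $f\in L^2$. Iterating, we get $\gamma_{k_0}\lesssim M((T^+f)^\theta)(x)$. Together with (20), this proves (19), and hence Theorem B. ∎
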